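# The Calderón problem is almost linear in suitable scalar measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider conductivities that are piecewise constant on a known partition of a polyhedron into $d$ polyhedral cells, in any dimension and at any contrast. We prove that, if the body carries one small grounded electrode or one small dent, every smooth function of the conductivity with the right homogeneity is a limit, with all its derivatives, of scalar measurements of the voltage produced by one fixed current. In particular, for $d$ suitable sensors the forward map is arbitrarily close to the identity. Hence exactly $d$ nonadaptive measurements give uniqueness, Lipschitz stability and a globally convergent reconstruction. For $s$-sparse unknowns, $O(s\log(ed/s))$ sensors drawn from a suitable Gaussian law satisfy a nonlinear restricted isometry property, and iterative hard thresholding converges from every starting point. On voxel grids, $d$ measurements suffice even without the electrode or the dent.

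## 1. Introduction

### 1.1. Nonlinearity and finite data

The Calderón problem asks for the conductivity of a body, given currents and voltages on its boundary. Alberti, Poletti, Sanna and Santacesaria [1] proved that a conductivity depending analytically on $d$ parameters is almost surely identified by $2d+1$ random scalar measurements, provided that it is identified by the full data. This leaves a nonlinear system to be solved. In [1, §1.5] they ask for geometric properties of random measurements, such as restricted isometry, that make an iterative method converge globally and tolerate noise.

Such properties are well understood for linear maps, but the usual linearization of the Calderón problem is accurate only at small contrast. We are therefore led to the following question:

*How much of the nonlinearity can be removed by the choice of the measurements?*

For piecewise constant conductivities on a known polyhedral partition, we show that all but an arbitrarily small part of it can be removed.

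### 1.2. Main results at a glance

Let $\eta=(\eta_1,\dots,\eta_d)$ be the resistivities of the cells. We apply one current near a generic boundary point, where the body has a small grounded electrode or a small dent. We pair the resulting voltage $u_\eta$ with a function $g$, which we call a sensor. Theorem 2.2 states that the functions
$$
\eta\longmapsto\int_{\partial\Omega}u_\eta\,g\,ds
$$
are dense among *all* smooth functions of $\eta$ that are homogeneous of degree one. For instance, one fixed sensor reads the resistivity of any chosen interior cell to any prescribed accuracy, whatever the other resistivities are within given bounds.

*As many measurements as unknowns.* With $d$ sensors the forward map is a small perturbation of the identity. The least-squares functional is strongly convex, and a fixed-point iteration converges globally. No smaller number of measurements gives uniqueness. See Corollary 3.1.

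*Compressed sensing.* For a suitable nondegenerate Gaussian law of the sensors, the recovery guarantee of linear compressed sensing holds for the nonlinear problem, with the same order of measurements. See Corollary 3.2. This answers the reconstruction question of [1] for the present model and this law.

*Model classes.* On a compact manifold of conductivities with one known cell value, the least number of measurements giving Lipschitz stability equals the smooth embedding dimension of the manifold. See Corollary 3.3.

### 1.3. Geometric mechanism

By duality, we must show that a superposition $\int u_\eta\,d\mu(\eta)$ can be constant in a boundary cell only if $\mu=0$. The superposition is harmonic in each cell. It satisfies no closed transmission problem, so ordinary unique continuation stops at the first interface.

We continue it by the method of images. At each face it splits into a transmitted and a reflected branch, and we steer one branch back to the electrode or dent. There the other branches are regular, so the returning branch must be regular too. The electrode or dent then forces it to be constant.

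The returning branch is the original superposition with $\mu$ multiplied by a polynomial in the reflection coefficients. The set of invisible $\mu$ is thus stable under multiplication by these polynomials. We show that it is then stable under multiplication by every smooth function, and so it is trivial.

### 1.4. Related works

Lipschitz stability for piecewise constant conductivities is due to Alessandrini and Vessella [6], and Rondi [18] showed that the constant grows at least exponentially in a power of $d$. Versions with finitely many measurements appear in [4, 11]. After [1], Alberti, Sanna and Santacesaria [2] obtained uniqueness and Lipschitz stability from one random current and $2d+1$ random sensors, for $W^{2,\infty}$ conductivities in dimension at least three. Harrach [14] proved that the whole voltage of one generic current identifies piecewise polynomial conductivities, even on unknown polyhedral partitions. These results cover classes that we do not treat, but they concern uniqueness and stability rather than reconstruction.

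The globally convergent method of [3] uses boundary data that depend on the unknown, and that of [4] starts with a search over a lattice. Harrach [13] reformulated the piecewise constant problem as a convex semidefinite program, given a sufficiently large matrix of measurements. The closest result to Corollary 3.1 is [12], where $d$ special measurements determine $d$ unknowns through a globally convergent Newton method. It concerns a Robin coefficient on a known interface. We know of no earlier result of this kind for general meshes in the Calderón problem.

Several ingredients are borrowed. Nonextendability of harmonic functions is used in [10], and repeated reflection in polyhedral scattering in [5, 16]. Unique continuation for averages over parameters is the subject of averaged control [20], and polynomial approximation in the parameters is central to ensemble control [15]. The triangular structure in Theorem 2.3 is that of one-dimensional layer stripping [8]. That a linear physical system can compute nonlinear functions of its coefficients is exploited in [19]. Our analysis of hard thresholding follows [7, 9].

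### 1.5. Open questions and comments

The sensors depend on the partition, the experiment and the a priori bounds, but not on the unknown. We do not estimate their norms, which by [18] must be expected to be very large. Noise is measured below on the scalar readings, and an $L^2$ error in the voltage is amplified by these norms. Thus our results remove the nonconvexity of the problem, but not its ill-conditioning.

It would be useful to quantify this cost. We also leave open whether the density theorem holds for moving partitions, for a prescribed curved partition, or for inverse medium scattering.

### 1.6. Organization of the paper

Section 2 contains the setting and the two density theorems, and Section 3 their consequences for reconstruction. The proofs are in Sections 4 and 5, respectively.

## 2. Universal scalar measurements

### 2.1. Preliminaries

Let $m,d\ge2$ and $\mathbb R_+=(0,\infty)$. Functions are real valued unless stated otherwise, and $L^2_\diamond$ denotes the $L^2$ functions of mean zero. A bounded open subset of $\mathbb R^m$ is *polyhedral* if its boundary lies in finitely many hyperplanes.

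Let $\Omega_0\subset\mathbb R^m$ be a connected polyhedral Lipschitz domain. The *cells* $P_1,\dots,P_d$ are nonempty disjoint polyhedral subsets of $\Omega_0$ that cover it up to a null set. They need not be convex or connected. For $\eta\in\mathbb R_+^d$ set
$$
\sigma_\eta=\sum_{j=1}^d\eta_j^{-1}\chi_{P_j}.
$$

### 2.2. Local experiments

Let $p\in\partial\Omega_0$ and $\rho>0$ be such that $B(p,2\rho)\cap\Omega_0$ is a half-ball contained in one cell. Put $\Sigma=\partial\Omega_0\cap B(p,\rho)$.

**Definition 2.1.** An *experiment in $B(p,\rho)$* consists of a compact set $D$, a current $f$ and an observation patch $\Gamma$. The set $D$ is of one of three types.

1. *Ground:* $D\subset\Sigma$ has nonempty relative interior, and $\Omega=\Omega_0$.
2. *Dent:* $D\subset\overline{\Omega_0}\cap B(p,\rho)$ has nonempty interior, and $\Omega=\Omega_0\setminus D$ is a connected Lipschitz domain.
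3. *Intact body:* $D=\varnothing$ and $\Omega=\Omega_0$.

The current is any nonzero $f\in L^2_\diamond(\partial\Omega)$ with compact support in $\Sigma\setminus D$. The patch is any nonempty relatively open set $\Gamma\subset\Sigma\setminus(D\cup\operatorname{supp}f)$.

Let $V\subset H^1(\Omega)$ be defined by the condition $v|_D=0$ in the first case, and by $\int_{\partial\Omega}v\,ds=0$ in the other two. The potential $u_\eta\in V$ solves
$$
\int_\Omega\sigma_\eta\nabla u_\eta\cdot\nabla v\,dx=\int_{\partial\Omega}fv\,ds,\qquad v\in V. \tag{2.1}
$$
The scalar measurement with sensor $g\in L^2_\diamond(\Gamma)$ is
$$
\mathfrak m(\eta,g)=\int_\Gamma u_\eta\,g\,ds .
$$
In the last two cases, (2.1) holds for all $v\in H^1(\Omega)$, and $\mathfrak m(\eta,g)=\langle\Lambda_{\sigma_\eta}f,g\rangle$ is a matrix element of the usual Neumann-to-Dirichlet map of $\Omega$, as in [1].

The map $\eta\mapsto u_\eta\in H^1(\Omega)$ is real analytic, by the Lax–Milgram theorem and the analyticity of operator inversion. Moreover, $u_{\lambda\eta}=\lambda u_\eta$ for $\lambda>0$. Hence $\mathfrak m(\cdot,g)$ belongs to
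$$
\mathcal E=\{\Phi\in C^\infty(\mathbb R_+^d):\ \Phi(\lambda\eta)=\lambda\Phi(\eta)\text{ for all }\lambda>0\}.
$$
We give $\mathcal E$ the topology of locally uniform convergence of all derivatives. We denote by $\mathcal V$ the closure in $\mathcal E$ of the linear space $\{\mathfrak m(\cdot,g):g\in L^2_\diamond(\Gamma)\}$.

### 2.3. Main results

**Theorem 2.2.** *For almost every $p\in\partial\Omega_0$ there is $\rho>0$ such that $\mathcal V=\mathcal E$ for every experiment in $B(p,\rho)$ with a ground or a dent. That is, for every $\Phi\in\mathcal E$, every compact $K\subset\mathbb R^d_+$, every $k\in\mathbb N$ and every $\varepsilon>0$, there is $g\in L^2_\diamond(\Gamma)$ with*
$$
\|\mathfrak m(\cdot,g)-\Phi\|_{C^k(K)}<\varepsilon .
$$

For an intact body on a voxel grid, $\mathcal V$ still contains a global system of coordinates.

**Theorem 2.3.** *Suppose that the cells are cubes of a cubic lattice. For almost every $p\in\partial\Omega_0$ there are $\rho>0$ and a rational map $T\colon\mathbb R_+^d\to\mathbb R^d$ with the following properties. The map $T$ is a diffeomorphism onto an open set and has a rational inverse. Its components belong to $\mathcal V$ for every experiment in $B(p,\rho)$ on the intact body.*

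**Remark 2.4.** Theorem 2.2 can fail for an intact body. Cut a box into two equal halves by a hyperplane parallel to a face, with reflection $R$, and let $p\in\partial P_1$. If $u$ is the potential for $\eta=(1,1)$, then in $P_1$, up to an additive constant,
$$
u_\eta=\eta_1\Big(u+\frac{\eta_2-\eta_1}{\eta_1+\eta_2}\,u\circ R\Big).
$$
Thus $\dim\mathcal V\le2$.

**Remark 2.5.** The sensors can be found by linear least squares before any data are collected. Let $K$ be a box, and let $(g_n)$ have dense span in $L^2_\diamond(\Gamma)$. Project $\Phi$ orthogonally onto the span of $\mathfrak m(\cdot,g_1),\dots,\mathfrak m(\cdot,g_N)$ in $H^l(K)$, with $l>k+d/2$. By Theorem 2.2, the residual tends to zero in $C^k(K)$ as $N\to\infty$. Almost surely, independent samples from any nondegenerate Gaussian measure can serve as $(g_n)$.

## 3. Applications

Unless stated otherwise, we fix an experiment as in Theorem 2.2. We also fix $K=[\alpha,\beta]^d$, with arbitrary $0<\alpha<\beta$. Norms of vectors are Euclidean.

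### 3.1. As many measurements as unknowns

Let $\Pi$ be the nearest-point projection onto $K$.

**Corollary 3.1.** *For every $\varepsilon\in(0,1)$ there are sensors $g_1,\dots,g_d$ such that $F=(\mathfrak m(\cdot,g_j))_{j=1}^d$ has the following properties.*

1. *For all $\eta,\eta'\in K$, we have $|F(\eta)-\eta|\le\varepsilon$ and*
$$
(1-\varepsilon)|\eta-\eta'|\le|F(\eta)-F(\eta')|\le(1+\varepsilon)|\eta-\eta'| .
$$
2. *Let $y=F(\eta^\dagger)+e$ with $\eta^\dagger\in K$. For every $\eta^0\in K$, the iterates $\eta^{n+1}=\Pi(\eta^n+y-F(\eta^n))$ satisfy*
$$
|\eta^n-\eta^\dagger|\le\varepsilon^n|\eta^0-\eta^\dagger|+\frac{|e|}{1-\varepsilon}.
$$
3. *If $\operatorname{dist}(y,K)\le1$, then $\eta\mapsto|F(\eta)-y|^2$ is strongly convex on $K$.*

*In the setting of Theorem 2.3, there are $d$ sensors such that $F$ is bi-Lipschitz on $K$ and these three properties hold for $T^{-1}\circ F$. In either setting, fewer than $d$ measurements cannot identify every $\eta\in K$.*

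### 3.2. Sparse conductivities

Fix a known background $\bar\eta\in K$. For $1\le s\le d$, let $K_s$ be the set of $\eta\in K$ that differ from $\bar\eta$ in at most $s$ cells. Let $\Pi_s(z)$ be a point of $K_s$ nearest to $z$. It is obtained from $\bar\eta$ by replacing $\bar\eta_j$ with $\Pi(z)_j$ for the $s$ indices where this reduces the squared distance most.

**Corollary 3.2.** *There are absolute constants $C,c>0$ and a centred nondegenerate Gaussian measure $\mathcal G$ on $L^2_\diamond(\Gamma)$, independent of $s$ and $\bar\eta$, such that the following holds. Let $M\ge Cs\log(\mathrm ed/s)$, draw $g_1,\dots,g_M$ independently from $\mathcal G$, and set $F=M^{-1/2}(\mathfrak m(\cdot,g_i))_{i=1}^M$. With probability at least $1-4\exp(-cM)$:*

1. *For all $\eta,\eta'\in K_s$,*
$$
\tfrac34|\eta-\eta'|^2\le|F(\eta)-F(\eta')|^2\le\tfrac54|\eta-\eta'|^2 .
$$
2. *For all $\eta^\dagger,\eta^0\in K_s$ and all $y=F(\eta^\dagger)+e$, the iterates*
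$$
\eta^{n+1}=\Pi_s\big(\eta^n+DF(\eta^n)^{\mathsf T}(y-F(\eta^n))\big)
$$
*satisfy $|\eta^n-\eta^\dagger|\le2^{-n}|\eta^0-\eta^\dagger|+5|e|$.*

*Moreover, there are $2s$ deterministic sensors that identify the elements of $K_s$ with Lipschitz stability.*

For $2s\le d$, the last count is exactly the identifiability threshold of linear compressed sensing [9, Theorem 2.13].

### 3.3. Other model classes

**Corollary 3.3.** *Let $\mathcal M$ be a compact smooth submanifold of $\{\eta\in\mathbb R^d_+:\eta_1=1\}$, possibly with boundary. There are $M$ sensors that identify the elements of $\mathcal M$ with Lipschitz stability if and only if $\mathcal M$ embeds smoothly in $\mathbb R^M$.*

**Remark 3.4.** Corollaries 3.1 and 3.2 persist when the cells are perturbed by sets of small measure. Indeed, let a sequence of measurable partitions converge in measure to the given one. For complex resistivities with positive real parts, the energy estimate gives
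$$
\|\nabla(u^{(n)}_\eta-u_\eta)\|_{L^2}\le C_\eta\|(\sigma^{(n)}_\eta-\sigma_\eta)\nabla u_\eta\|_{L^2}\longrightarrow0 .
$$
The measurements are holomorphic in $\eta$ and locally uniformly bounded, so they converge in $C^2(K)$. The proofs in Section 5 use only that $d$ measurements are sufficiently close to the coordinates in $C^2(K)$. Since polyhedral partitions are dense, both corollaries hold, for each fixed $\varepsilon$ and with a suitable grounded experiment, on an open dense set of measurable partitions of $\Omega_0$.

## 4. Proof of the main results

### 4.1. Preliminaries

Let $\mathcal H$ be a finite family of hyperplanes whose union contains the boundaries of $\Omega_0$ and of all cells. In Theorem 2.3 we take the lattice hyperplanes that meet $\overline{\Omega_0}$.

We may assume that the cells are the components of $\Omega_0\setminus\bigcup\mathcal H$. Indeed, a function of the original resistivities extends to the refined partition by selecting one subcell in each cell, and an approximation of the extension restricts to an approximation of the function.

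The cells are now convex. Two cells are *adjacent* if they share an $(m-1)$-dimensional face. In that case, a segment joining them meets $\bigcup\mathcal H$ exactly once. The adjacency graph is connected, because removing finitely many affine subspaces of codimension two does not disconnect $\Omega_0$.

Let $R_H$ be the reflection in $H$, and let $W$ be the countable group generated by the $R_H$ with $H\in\mathcal H$. Set $\mathcal H^*=\{wH:w\in W,\ H\in\mathcal H\}$. We fix $p\in\partial\Omega_0$ such that
$$
p\text{ lies on exactly one }H_p\in\mathcal H^*,\qquad\{w\in W:wp=p\}=\{1,R_{H_p}\}. \tag{4.1}
$$
Almost every boundary point qualifies, since an isometry other than $1$ and $R_H$ fixes at most a proper affine subspace of $H$. We number the cells so that $p\in\partial P_1$.

By homogeneity it suffices to work on the slice $S=\{\eta\in\mathbb R_+^d:\eta_1=1\}$, and we identify $\mathcal E$ with $C^\infty(S)$. For a compactly supported distribution $\mu$ on $S$, define
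$$
u^\mu=\langle\mu,\eta\mapsto u_\eta\rangle\in H^1(\Omega).
$$
This pairing commutes with bounded linear maps on $H^1(\Omega)$. In particular, $u^\mu$ is harmonic in each $P_j\cap\Omega$. Put
$$
\mathcal N=\{\mu:\ u^\mu\text{ is constant in }P_1\cap\Omega\}.
$$
The sets $P_1\cap\Omega$ and $B(p,2\rho)\cap\Omega$ are connected, because $\Omega$ and the half-shell $\{x\in\Omega_0:\rho<|x-p|<2\rho\}$ are connected.

**Lemma 4.1.** *If $\Phi\in C^\infty(S)$ and $\langle\mu,\Phi\rangle=0$ for all $\mu\in\mathcal N$, then $\Phi\in\mathcal V$.*

*Proof.* If $\mu$ annihilates $\mathcal V$, then $u^\mu$ is constant on $\Gamma$. Its normal derivative vanishes there, so uniqueness for the Cauchy problem gives $\mu\in\mathcal N$. The claim follows from the Hahn–Banach theorem. ∎

For adjacent cells $P_i$ and $P_j$, define the reflection and transmission coefficients
$$
r_{ij}=\frac{\eta_j-\eta_i}{\eta_i+\eta_j},\qquad t_{ij}=1-r_{ij}>0 .
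$$
We give the exterior of $\Omega_0$ the index $0$, and set $r_{i0}=1$ and $t_{i0}=0$. Terms with the coefficient $t_{i0}$ are omitted.

**Lemma 4.2.** *Let $B'$ be a ball centred on $H\in\mathcal H$ that meets neither $B(p,\rho)$ nor another hyperplane of $\mathcal H$. Suppose that one half of $B'$ lies in the cell $P_i$, and the other in the region with index $j$. Then $u^\mu$ extends harmonically from the first half to $B'$, and on the second half the extension equals*
$$
u^{t_{ij}\mu}+u^{r_{ij}\mu}\circ R_H .
$$

*Proof.* Fix $\eta$, and write $u=u_\eta$, $\sigma_l=1/\eta_l$ and $\sigma_0=0$. On $B'\cap P_i$,
$$
u=\frac{\sigma_iu+\sigma_j\,u\circ R_H}{\sigma_i+\sigma_j}+\frac{\sigma_j(u-u\circ R_H)}{\sigma_i+\sigma_j}.
$$
Both terms are harmonic. The first has zero Neumann data on $H$, as is seen by testing (2.1) with even functions. The second has zero trace on $H$. Extending the first evenly and the second oddly gives $t_{ij}u+r_{ij}\,u\circ R_H$ on the other half.

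The extension depends smoothly on $\eta$, with values in the closed subspace of harmonic functions in $L^2(B')$. We may therefore apply $\mu$. ∎

### 4.2. Folded paths

Let $Z$ be the union of the orbit $Wp$ and of all intersections of two distinct hyperplanes of $\mathcal H^*$. It is a $W$-invariant countable union of affine subspaces of codimension at least two. A point is *regular* if it lies on no hyperplane of $\mathcal H^*$. A polygonal path in $\mathbb R^m$ is *admissible* if it avoids $Z$ and its vertices, including its endpoints, are regular.

If $x$ is regular or $x=p$, then for almost every $x'$ the point $x'$ is regular and $(x,x']$ avoids $Z$. Indeed, a segment from $x$ can meet one of the subspaces above that does not contain $x$ only if $x'$ lies in the affine hull of $x$ and that subspace. By (4.1), the only one of them containing $p$ is $\{p\}$. Note also that all but countably many points of an admissible path are regular.

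**Definition 4.3.** A *folding* of an admissible path $\gamma\colon[0,1]\to\mathbb R^m$ is a right-continuous step function $w\colon[0,1]\to W$ with two properties:

- the curve $y(\theta)=w(\theta)\gamma(\theta)$ stays in $\overline{\Omega_0}$;
- at each jump, $w(\theta)=R_Hw(\theta-)$ for some $H\in\mathcal H$ containing $y(\theta)$.

An *encounter* is a time at which $y$ meets $\bigcup\mathcal H$. At an encounter, the curve arrives transversally from a cell $P_i$ at a face shared with a region of index $j$. It contributes the factor $t_{ij}$ if it passes through, and $r_{ij}$ if it is reflected. The *weight* of the folding is the product of these factors.

**Lemma 4.4.** *An admissible path has finitely many foldings with a given initial value. The same holds on $[0,1)$ for a path that is admissible except that its last vertex is $p$.*

*Proof.* The successive choices at the encounters form a tree in which each node has at most two children. By König's lemma it suffices to exclude an infinite branch.

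Such a branch would have encounters $\theta_n\uparrow\theta_*$ with hyperplanes $H_n\in\mathcal H$, and values $w_n=w(\theta_n)$. The folded curve is Lipschitz, so $w_n\gamma(\theta_n)$ converges to a point $z$. Since $\mathcal H$ is finite, $z\in H_n$ for all large $n$. Hence $w_n^{-1}z$ is eventually constant. It equals $\gamma(\theta_*)$, because
$$
|w_n^{-1}z-\gamma(\theta_n)|=|z-w_n\gamma(\theta_n)|\longrightarrow0 .
$$
For large $n$, the hyperplane $w_n^{-1}H_n\in\mathcal H^*$ therefore contains $\gamma(\theta_n)$ and $\gamma(\theta_*)$, which are distinct points of one segment of $\gamma$. It then contains that whole segment. This is impossible, since every segment has a regular endpoint. ∎

If $w\gamma(0)\in P_i$ and $w'\gamma(1)\in P_j$, let $a_\gamma(w,w')\in C^\infty(S)$ be the sum of the weights of the foldings with initial value $w$ and final value $w'$. We call it an *amplitude from $P_i$ to $P_j$*. An amplitude from $P_1$ to $P_1$ is a *return amplitude*. The constant $1$ is a return amplitude.

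Amplitudes do not depend on the experiment. Replacing $\gamma$ by its image under an element of $W$, we can always arrange that $w=1$, or that $w'=1$.

**Lemma 4.5.** *Let $\gamma$ be admissible and $w\gamma(0)\in\Omega_0$. Suppose that no folded curve with initial value $w$ meets $\overline{B(p,\rho)}$. Then the germ of $u^\mu\circ w$ at $\gamma(0)$ continues analytically along $\gamma$, and its continuation at $\gamma(1)$ is*
$$
\sum_{w'}u^{a_\gamma(w,w')\mu}\circ w' .
$$

*Proof.* By Lemma 4.4 there are finitely many encounter times in total. Between them, each term is harmonic and is its own continuation. At an encounter, apply Lemma 4.2 in a small ball to each term concerned. The term splits according to the two possible continuations of the folding, with the factors of Definition 4.3. ∎

### 4.3. Return amplitudes

We first show that the resistivities can be computed from the return amplitudes.

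**Proposition 4.6.** *Let $\mathcal R$ be the smallest subalgebra of $C^\infty(S)$ that contains all return amplitudes and the reciprocal of each of its strictly positive elements. Then $\eta_1,\dots,\eta_d\in\mathcal R$.*

*Proof.* Call a set $I$ of cells *good* if their resistivities, and all amplitudes from a cell of $I$ to a cell of $I$, belong to $\mathcal R$. The set $\{P_1\}$ is good. Let $I$ be good, and let $P_j\notin I$ be adjacent to $P_i\in I$ along $H$. Since the adjacency graph is connected, it suffices to show that $I\cup\{P_j\}$ is good. Write $R=R_H$.

*The resistivity.* A sufficiently short admissible segment $\gamma$ crossing the common face from $P_i$ to $P_j$ has $a_\gamma(1,R)=r_{ij}$. This is an amplitude from $P_i$ to $P_i$, so $r_{ij}\in\mathcal R$. Hence $t_{ij}=1-r_{ij}$, $t_{ji}=1+r_{ij}$ and their reciprocals belong to $\mathcal R$. So does $\eta_j=\eta_it_{ji}/t_{ij}$.

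*Amplitudes from $I$ to $P_j$.* Write such an amplitude as $a_\gamma(w,1)$, so that $\gamma$ ends in $P_j$. Prolong $\gamma$ by an admissible segment into $P_i$. Let $\gamma_-$ and $\gamma_+$ be the prolonged path stopped at regular points just before and just after it crosses $H$.

A folding of $\gamma_-$ with final value $1$ has no encounter on the added part, because that part lies in the open cell $P_j$. Thus $a_{\gamma_-}(w,1)=a_\gamma(w,1)$. A folding of $\gamma_+$ with final value $1$ has value $1$ or $R$ just before the crossing. Therefore
$$
a_{\gamma_+}(w,1)=t_{ji}\,a_\gamma(w,1)+r_{ij}\,a_{\gamma_-}(w,R).
$$
The first and last amplitudes end in $P_i$, so they belong to $\mathcal R$. It follows that $a_\gamma(w,1)\in\mathcal R$.

*Amplitudes from $P_j$ to $I\cup\{P_j\}$.* Write such an amplitude as $a_\gamma(1,w')$, and precede $\gamma$ by an admissible segment coming from $P_i$. Let $\gamma^-$ and $\gamma^+$ be the new path started at regular points just before and just after the crossing. In the same way,
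$$
a_{\gamma^-}(1,w')=t_{ij}\,a_\gamma(1,w')+r_{ij}\,a_{\gamma^+}(R,w').
$$
The first and last amplitudes start in $P_i$, so they belong to $\mathcal R$ by what has been proved. Hence $a_\gamma(1,w')\in\mathcal R$. ∎

Next we separate the returning branch from all the others.

**Proposition 4.7.** *For every return amplitude $a$ there is $\rho_a>0$ with the following property. Let $\rho\le\rho_a$ and $B=B(p,2\rho)$. For every experiment in $B(p,\rho)$ and every $\mu\in\mathcal N$, there is a harmonic function $v$ on the whole ball $B$ such that*
$$
v=u^{a\mu}\ \text{ in }B\cap\Omega,\qquad\partial_\nu v=0\ \text{ on }B\cap H_p .
$$

*Proof.* Write $a=a_\gamma(w,1)$, so that $\gamma$ ends in $P_1$. Prolong $\gamma$ by a segment to a generic point $q\in P_1$, and then by $[q,p]$. The new path is admissible except for its last vertex. Apart from that vertex, the added part lies in $P_1$.

By Lemma 4.4, the new path has finitely many foldings with initial value $w$. Those with final value $1$ are constant on the added part, and their total weight is $a$. Let $Q$ be the finite set of the other final values.

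The path meets $Wp$ only at its end. A folded curve can therefore reach $p$ only at the final time, and only if its final value fixes $p$. By (4.1), this value is $1$ or $R_{H_p}$. The second is excluded, since it would place the curve outside $\overline{\Omega_0}$ shortly before the end. Thus the folded curves with final value in $Q$ stay at a positive distance from $p$. The others do so until the last segment, which they follow.

Consequently, for all sufficiently small $\rho$:

- the path enters $B$ only on its last segment, and no encounter occurs between that moment and the final time;
- no folded curve meets $B$ before that moment;
- for $w'\in Q$, the ball $w'B$ is disjoint from $B$ and meets no hyperplane of $\mathcal H$ other than, possibly, $w'H_p$.

The last condition can be met because, by (4.1), $w'H_p$ is the only hyperplane of $\mathcal H^*$ through $w'p$. These conditions do not involve the experiment.

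Stop the path at a regular point $x_*$ of its last segment with $\rho<|x_*-p|<2\rho$. Since $\mu\in\mathcal N$, the initial germ $u^\mu\circ w$ is a constant $c_0$. Lemma 4.5 gives functions $a_{w'}\in C^\infty(S)$ such that
$$
u^{a\mu}=c_0-\sum_{w'\in Q}u^{a_{w'}\mu}\circ w'\qquad\text{near }x_* . \tag{4.2}
$$
For $w'\in Q$, the half-ball $w'(B\cap\Omega_0)$ lies in one cell. Either $w'B$ lies in that cell too, or Lemma 4.2 applies to $w'B$. In both cases, the corresponding term of (4.2) extends harmonically to $B$.

Let $v$ be the resulting extension of the right-hand side. It agrees with $u^{a\mu}$ on the connected set $B\cap\Omega$. Its normal derivative vanishes on $(B\cap H_p)\setminus\overline{B(p,\rho)}$, where the boundary is insulated. By analyticity, it vanishes on all of $B\cap H_p$. ∎

### 4.4. Proofs of the density theorems

*Proof of Theorem 2.2.* By Proposition 4.6, the coordinates $\eta_1,\dots,\eta_d$ are obtained from finitely many return amplitudes $a_1,\dots,a_L$ by finitely many linear combinations, products and reciprocals of positive functions. Let $\rho\le\min_l\rho_{a_l}$, and fix an experiment in $B(p,\rho)$ with a ground or a dent. Set
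$$
\mathcal B=\{a\in C^\infty(S):\ a\mu\in\mathcal N\text{ for every }\mu\in\mathcal N\}.
$$
This is a unital algebra. It is closed, because $a\mapsto u^{a\mu}$ is continuous for each $\mu$. It contains the reciprocals of its strictly positive elements, because $1/t$ is a limit of polynomials in $C^\infty(\mathbb R_+)$.

We claim that each $a\in\{a_1,\dots,a_L\}$ belongs to $\mathcal B$. Let $\mu\in\mathcal N$, and let $v$ be given by Proposition 4.7.

*Ground.* Both $v$ and $\partial_\nu v$ vanish on the relative interior of $D$. Hence $v=0$.

*Dent.* Choose $\varphi\in C_c^\infty(B)$ equal to $v$ near $D$ and to zero on $\operatorname{supp}f$. Since $v$ is harmonic and $\partial_\nu v=0$ on $B\cap H_p$,
$$
\int_{B\cap\Omega_0}\nabla v\cdot\nabla\varphi\,dx=0 .
$$
Applying $a\mu$ to (2.1), and recalling that $\eta_1=1$, we also get
$$
\int_{B\cap\Omega}\nabla v\cdot\nabla\varphi\,dx=\langle\mu,a\rangle\int_{\partial\Omega}f\varphi\,ds=0 .
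$$
Subtracting gives $\int_D|\nabla v|^2\,dx=0$. Since $D$ has nonempty interior, $v$ is constant.

In both cases $u^{a\mu}$ is constant in $B\cap\Omega$, and hence in $P_1\cap\Omega$. This proves the claim.

It follows that $\mathcal B$ contains the coordinates, and so all polynomials. Since polynomials are dense in $C^\infty(S)$, we obtain $\mathcal B=C^\infty(S)$.

Now let $\mu\in\mathcal N$ and $x,x'\in P_1\cap\Omega$, and put $h(\eta)=u_\eta(x)-u_\eta(x')$. This function is smooth by the mean value property. For every $\phi\in C^\infty(S)$,
$$
\langle h\mu,\phi\rangle=u^{\phi\mu}(x)-u^{\phi\mu}(x')=0 .
$$
Thus $\mu$ vanishes on the open set $\{h\ne0\}$. Since $f\neq0$, no $u_\eta$ is constant in $P_1\cap\Omega$, so these open sets cover $S$ as $x$ and $x'$ vary. Hence $\mathcal N=\{0\}$, and Lemma 4.1 gives $\mathcal V=\mathcal E$. ∎

*Proof of Theorem 2.3.* Let $a$ be a return amplitude, let $\rho\le\rho_a$, and let $\mu\in\mathcal N$. On the intact body, the Neumann data of $u^{a\mu}$ on $B(p,2\rho)\cap H_p$ equal $\langle\mu,a\rangle f$. They vanish by Proposition 4.7, so $\langle\mu,a\rangle=0$. By Lemma 4.1, the homogeneous extension $\eta_1a(\eta/\eta_1)$ belongs to $\mathcal V$. It remains to choose suitable amplitudes.

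Number the cubes by nondecreasing distance from $P_1$ in the adjacency graph. Let $P_j$ be at distance $n\ge1$, and choose a shortest chain from $P_1$ to $P_j$. Let $P_i$ be its penultimate cube, and let $R$ be the reflection in the face shared by $P_i$ and $P_j$.

Choose a regular point $q\in P_i$ such that $[q,Rq]$ avoids $Z$; almost every $q$ will do. Choose an admissible path from $P_1$ to $q$ that follows the chain and crosses exactly $n-1$ faces. Let $\gamma$ consist of this path, the segment $[q,Rq]$, and the mirror image of the path traversed backwards. Then $a_j=a_\gamma(1,R)$ is a return amplitude.

The group $W$ preserves the lattice, so every folding of $\gamma$ has exactly $2n-1$ encounters. A folded curve that starts and ends in $P_1$ therefore never enters a cube at distance $n$ or more. Its weight can involve such a cube only through a reflection from inside a cube at distance $n-1$. This requires $n-1$ transmissions before that reflection and $n-1$ after it. Exactly one folding does so, namely the one that follows the chain, reflects off $P_j$ and returns. Hence
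$$
a_j=b_j+c_j\,\frac{\eta_j-\eta_i}{\eta_i+\eta_j},
$$
where $b_j$ and $c_j$ are smooth rational functions of $\eta_1,\dots,\eta_{j-1}$, homogeneous of degree zero. Moreover $c_j>0$, since it is a product of transmission coefficients.

Set $T=\eta_1(1,a_2,\dots,a_d)$, and take $\rho$ small enough for these $d$ amplitudes. The components of $T$ belong to $\mathcal V$. The equations $T(\eta)=y$ can be solved successively for $\eta_1,\dots,\eta_d$ by rational operations, and the Jacobian of $T$ is triangular with positive diagonal. So $T$ is a diffeomorphism onto an open set. ∎

## 5. Proofs of the results on reconstruction

*Proof of Corollary 3.1.* Apply Theorem 2.2 to the coordinates $\Phi(\eta)=\eta_j$. This makes $F-\mathrm{id}$ as small as we wish in $C^2(K)$. Since $K$ is convex, we may assume that $F-\mathrm{id}$ is bounded by $\varepsilon$ and is $\varepsilon$-Lipschitz, which gives the first assertion.

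The projection $\Pi$ is nonexpansive and fixes $\eta^\dagger$, so
$$
|\eta^{n+1}-\eta^\dagger|\le|(\mathrm{id}-F)(\eta^n)-(\mathrm{id}-F)(\eta^\dagger)|+|e|\le\varepsilon|\eta^n-\eta^\dagger|+|e| .
$$
This gives the second assertion.

The Hessian of $\frac12|F-y|^2$ is $DF^{\mathsf T}DF+\sum_j(F_j-y_j)D^2F_j$. As $F\to\mathrm{id}$ in $C^2(K)$, it tends to the identity uniformly on $K$ and for bounded $y$. This gives the third assertion.

In the setting of Theorem 2.3, let $F\to T$ in $C^2(K)$. The map $T$ is bi-Lipschitz on $K$, so $F$ eventually is too. Moreover, $F(K)$ eventually lies in a fixed compact subset of the open set $T(\mathbb R_+^d)$, and $T^{-1}\circ F\to\mathrm{id}$ in $C^2(K)$. The preceding argument applies to this map.

Finally, by invariance of domain, no continuous map from $K$ to $\mathbb R^{d-1}$ is injective. ∎

*Proof of Corollary 3.2.* Choose sensors $h_1,\dots,h_d$ such that $F_0=(\mathfrak m(\cdot,h_j))_j$ satisfies $\|DF_0-I\|\le\varepsilon$ on $K$. Let $\zeta$ be a centred nondegenerate Gaussian element of $L^2_\diamond(\Gamma)$ with $\mathbb E\|\zeta\|^2=1$. Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^d$. For $\kappa>0$, the law $\mathcal G$ of
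$$
\sum_{j=1}^d\xi_jh_j+\kappa\zeta
$$
is centred, Gaussian and nondegenerate. For $M$ independent samples,
$$
F=AF_0+\kappa M^{-1/2}\big(\mathfrak m(\cdot,\zeta_i)\big)_{i=1}^M ,
$$
where $A$ is an $M\times d$ matrix with independent $N(0,1/M)$ entries.

Both $|\xi|^2/d$ and $\|\zeta\|^2$ are convex combinations of squares of standard Gaussian variables. By Jensen's inequality, any such variable $X$ satisfies $\mathbb E\exp(X/4)\le\sqrt2$. By Markov's inequality, outside an event of probability at most $2(2/\mathrm e)^{M/2}$,
$$
\|A\|^2\le2d,\qquad M^{-1}\sum_i\|\zeta_i\|^2\le2 .
$$
Let $L_0$ bound the derivative of $\eta\mapsto u_\eta|_\Gamma\in L^2(\Gamma)$ on $K$. We fix $\varepsilon$ and $\kappa$, independently of $s$, $M$ and $\bar\eta$, so small that these bounds give
$$
\sup_K\|DF-A\|\le\sqrt{2d}\,\varepsilon+\sqrt2\,\kappa L_0\le\tfrac1{20}.
$$

We use the restricted isometry property of Gaussian matrices [9, Theorem 9.2]. If $M\ge Cs\log(\mathrm ed/s)$, then with probability at least $1-2\exp(-cM)$ every submatrix $A_I$ with at most $3s$ columns satisfies $\|A_I^{\mathsf T}A_I-\mathrm{Id}\|\le\frac1{10}$.

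Suppose that all these events occur. Let $J,J'$ be matrices within distance $\frac1{20}$ of $A$, and let $v,v'$ be vectors supported in a common set of at most $3s$ indices. Then
$$
|\langle Jv,J'v'\rangle-\langle v,v'\rangle|\le\Big(\frac1{10}+\frac{2\sqrt{1.1}}{20}+\frac1{400}\Big)|v||v'|\le\frac14|v||v'| . \tag{5.1}
$$
For $\eta,\eta'\in K$ we have $F(\eta)-F(\eta')=J(\eta-\eta')$, where $J$ is the average of $DF$ over the segment joining them. Taking $J'=J$ in (5.1) proves the first assertion.

For the second, put $v=\eta^n-\eta^\dagger$, $v'=\eta^{n+1}-\eta^\dagger$ and $J'=DF(\eta^n)$. Write $F(\eta^n)-F(\eta^\dagger)=Jv$ as above. The point $z$ to which $\Pi_s$ is applied satisfies
$$
z-\eta^\dagger=v-J'^{\mathsf T}Jv+J'^{\mathsf T}e .
$$
Since $|\eta^{n+1}-z|\le|\eta^\dagger-z|$, we get from (5.1) that
$$
|v'|^2\le2\langle z-\eta^\dagger,v'\rangle\le\tfrac12|v||v'|+\sqrt5\,|e||v'| .
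$$
Thus $|v'|\le\frac12|v|+\sqrt5|e|$, and the error bound follows by iteration.

For the last statement, let $A$ be a $2s\times d$ Vandermonde matrix with distinct nodes. There is $c_0>0$ such that $|Av|\ge c_0|v|$ for all $2s$-sparse $v$. The components of $AF_0$ are scalar measurements, and
$$
|AF_0(\eta)-AF_0(\eta')|\ge(c_0-\varepsilon\|A\|)\,|\eta-\eta'|,\qquad\eta,\eta'\in K_s .
$$
It suffices to choose $F_0$ with $\varepsilon<c_0/\|A\|$. ∎

*Proof of Corollary 3.3.* A smooth map on $\mathcal M$ with a Lipschitz inverse is an injective immersion, and hence an embedding by compactness.

Conversely, a smooth embedding $\mathcal M\to\mathbb R^M$ is bi-Lipschitz. Extend it smoothly to $\{\eta\in\mathbb R_+^d:\eta_1=1\}$ by a partition of unity (see [17]), and then homogeneously to $\mathbb R_+^d$. By Theorem 2.2, its components can be approximated by scalar measurements in the $C^1$ norm on a box containing $\mathcal M$. A sufficiently close approximation is still bi-Lipschitz on $\mathcal M$. ∎
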